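# Multi-user guesswork and the limits of cut-off rate boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** One sequential decoder cannot operate above the cut-off rate of a channel, but several can. Arıkan asked how large the gain can be, and how fast capacity is approached when $N$ copies of a channel are combined and then split into subchannels. We answer both questions up to constant factors by treating $V$ decoders as a multi-user guesswork problem.

However the $V$ decoders' strings are related, and however the decoders cooperate, their average guesswork is exponential at rates above the Rényi capacity of order $V/(V+1)$. Massey's splitting of the erasure channel meets this bound and so is optimal. For every discrete memoryless channel we construct a splitting whose sum cut-off rate is within $O(1/N+1/V)$ of capacity. The order $1/V$ is the best possible whenever the dispersion is positive. The order $1/N$ is the best possible for a class that includes erasure channels and all channels without zero transition probabilities. One-to-one splittings into uniform bits, which include all binary polar kernels, cannot improve on $N^{-1/2}$.

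## I. Introduction

A sequential decoder searches a tree for the transmitted path, trying candidates one after another. If each visit to a node at a fixed depth is counted as a guess, and a genie announces the correct one, then the number of guesses is a lower bound on the decoder's work [4]. Arıkan [3] used this observation to connect decoding with Massey's guesswork [2].

Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C$. Gallager's function and the Rényi capacity are
$$
E_0(s,P,W)=-\log\sum_y\Big(\sum_x P(x)W(y|x)^{\frac1{1+s}}\Big)^{1+s},
\qquad
C_{\frac1{1+s}}=\max_P\frac{E_0(s,P,W)}{s}.
$$
The $\rho$-th moment of a single decoder's guesswork can be kept bounded at rates below $C_{1/(1+\rho)}$, and it is exponential in the code length at rates above. For the average guesswork, the threshold $C_{1/2}$ is the cut-off rate.

This threshold can be exceeded by using several decoders, as was shown by Pinsker [5], Falconer [6], Jelinek and Cocke [7], and Massey [8]. Arıkan [9] gave a general framework in which copies of $W$ are combined and then split into subchannels, each with its own decoder. He asked what the limits of such gains are, and singled out the question of how fast the sum cut-off rate improves with the number of channels combined. That investigation led to polar codes [10]. To our knowledge, the limits themselves have not been determined.

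Christiansen, Duffy, Calmon and Médard [1] introduced multi-user guesswork, in which an inquisitor tests (user, string) pairs one at a time, and analyzed it for independent strings. Following a suggestion of Arıkan, they proposed extending it to the dependent strings seen by parallel sequential decoders, with Falconer's scheme as the example. Here we take up the question behind that proposal: what can the best system of $V$ decoders achieve?

## II. Summary of contribution

Fix a moment $\rho>0$. Let $R_V(\rho)$ be the largest rate at which some system of $V$ users has a subexponential $\rho$-th guesswork moment. Let $R_{N,V}(\rho)\le R_V(\rho)$ be the best sum cut-off rate obtained by combining $N$ channel uses and splitting them into $V$ subchannels. Let $\sigma^2>0$ be the channel dispersion. Precise definitions are in Section V. We establish the following.

- For every $V$,
$$R_V(\rho)\le C_{V/(V+\rho)}.$$
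The strings may be arbitrarily dependent and the inquisitor may be adaptive. Equality holds for erasure channels whose input alphabet has size $m^V$ (Theorem 2 and Corollary 1).

- The gap to capacity with $V$ decoders is of order $1/V$. More precisely,
$$
\frac{\rho\sigma^2}{2}\le\liminf_{V\to\infty}V\big(C-R_V(\rho)\big)\le\limsup_{V\to\infty}V\big(C-R_V(\rho)\big)\le\gamma^2\,\frac{\rho\sigma^2}{2},
$$
where $\gamma^2\approx2.6$ is a universal constant (Corollary 2 and Theorem 5).

- At every rate below capacity, the largest moment that can be controlled grows at least linearly in $V$. It is at most $V$ times its value for one decoder (Corollary 3).

- For all $N$ and $V$,
$$
c\Big(\frac1N+\frac1V\Big)\le C-R_{N,V}(\rho)\le K\Big(\frac1N+\frac1V\Big).
$$
The upper bound holds for every channel. The lower bound holds for a class that includes strictly positive channels and erasure channels (Theorem 5 and Corollary 4).

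- If $N$ uses of a symmetric binary-input channel are split one-to-one into $N$ uniform bits, the best gap is of order $N^{-1/2}$ (Theorem 7).

## III. How much can splitting gain? An example

Consider the binary symmetric channel with crossover probability $0.1$, whose capacity is $0.5310$ bits, and take $\rho=1$. The table compares the sum cut-off rates reported in [9] for Kronecker powers of the $2\times2$ polar kernel with the ceiling proved here.

| $V$ | 1 | 2 | 4 | 8 | 16 |
|---|---|---|---|---|---|
| Kronecker splitting [9] | 0.3219 | 0.3670 | 0.4016 | 0.4245 | 0.4433 |
| Ceiling $C_{V/(V+1)}$ | 0.3219 | 0.4041 | 0.4605 | 0.4938 | 0.5119 |

Thus the $2\times2$ kernel already obtains more than half of the gain available to two decoders, however many channel uses they combine.

In Falconer's scheme, any $V-d+1$ of $V$ streams determine the message. Decoding stalls only if $d$ decoders stall together, and the usual analysis gives the rate $(1-(d-1)/V)\,C_{d/(d+1)}$. The order $d/(d+1)$ is the one that appears in [1]. The gap of this rate to capacity is of order $d/V+1/d$, which is at best $V^{-1/2}$. A gap of $\delta$ then takes about $\delta^{-2}$ decoders, whereas we show that about $\delta^{-1}$ are necessary and sufficient.

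Section IV reviews earlier work and Section V gives the definitions. Section VI proves the ceiling, and Section VII constructs splittings of the optimal order. Section VIII proves the lower bound in $N$, and Section IX treats one-to-one binary splittings. Section X concludes.

## IV. A brief overview of cut-off rate boosting

Pinsker [5] showed that an inner block code followed by a bank of sequential decoders can approach capacity. Falconer [6] and Jelinek and Cocke [7] instead tied the streams together with an outer algebraic code. Massey [8] observed that splitting an erasure channel into its digits raises the sum cut-off rate. The framework of [9] extends this using the multilevel coding of Imai and Hirakawa [13]. Alsan and Telatar [14] proved that the polar transform never lowers the sum of the $E_0$ functions. For sources, Graczyk and Sason [19] studied the benefit of guessing an auxiliary string before the target.

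The closest quantitative results concern the speed of polarization [11]. With the $2\times2$ kernel the gap to capacity decays as $N^{-1/\mu}$ with $3.579\le\mu\le4.714$; see [15]. Large random kernels bring $\mu$ arbitrarily close to $2$ [16], [17], which is the limit for block codes [18]. Theorem 7 is a cut-off rate counterpart of those results, and its upper bound uses their idea of a random kernel. Theorem 5 shows that general splittings are not subject to this limit.

Our ceiling combines an elementary count of decision trees with Arıkan's inequality [3]. Our construction takes the idea of nested codes from generalized concatenation [20], and it uses the standard estimate for the posterior of a word in a random list, e.g. [21]. What is new in it is that the nested sets are overlapping random sublists and not the cells of a partition. This lets a subchannel carry much less than one bit while wasting almost none of it.

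## V. Decoding as multi-user guesswork

Logarithms are natural from here on. We put $\alpha=1/(1+\rho)$. The letters $c$ and $K$ denote positive constants that depend only on $W$ and $\rho$, and they may change from line to line.

Delete any output that never occurs. The capacity-achieving output distribution $q$ is then unique and positive [12]. Put $j(x,y)=\log(W(y|x)/q(y))$. The dispersion $\sigma^2$ is the least variance of $j(X,Y)$ over capacity-achieving input distributions, and we fix a distribution $P^*$ that attains it. If $\sigma=0$, then $E_0(\rho,P^*,W)=\rho C$ and there is nothing to gain. We assume throughout that $\sigma>0$, which implies $C>0$.

**Definition 1.** A *$V$-user system* of length $k$ has $M$ equally likely messages. Each message is assigned a codeword in $\mathcal X^k$ and one string for each of $V$ users, with distinct messages receiving distinct $V$-tuples. An inquisitor sees the channel output and tests (user, string) pairs one at a time. Each query may depend on the output and on all earlier answers. The guesswork $G$ is the number of queries made until only one message remains possible.

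The rate $R_V(\rho)$ is the supremum of those $R$ for which there is a sequence of systems and strategies with $k\to\infty$, $M\ge e^{kR}$ and $k^{-1}\log E(1+G)^\rho\to0$.

Randomization cannot lower the minimal moment, so we take strategies to be deterministic. We may also assume that a user is not queried again once their string is confirmed. The strings are arbitrary functions of the message. Under the genie model of [3], [4], the definition therefore covers any scheme with $V$ code trees, whatever the decoders tell one another.

**Definition 2.** An *$(N,V)$-splitting* consists of independent, finitely valued random variables $U_1,\dots,U_V$ and a map $X=f(U_1,\dots,U_V)\in\mathcal X^N$. Let $Y$ be the output of $W^N$ with input $X$. Subchannel $v$ has input $U_v$ and output $(Y,U_{<v})$. Write $e_v$ for its Gallager function at $\rho$ under the law of $U_v$.

The *sum cut-off rate* is $\sum_v e_v/(\rho N)$, and $R_{N,V}(\rho)$ is its supremum over all $(N,V)$-splittings.

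For $\rho=1$ this is the figure of merit of [9], where $V=N$ and $f$ is a bijection of $\mathcal X^N$. Constant inputs are allowed, so $R_{N,V}$ is nondecreasing in $V$. Running two splittings side by side adds their values of $e_v$, so $NR_{N,V}$ is superadditive in $N$.

Let
$$i_v=\log\frac{P(Y|U_{\le v})}{P(Y|U_{<v})},\qquad I_v=E\,i_v,$$
so that $\sum_vI_v=I(X;Y)$. The definition of $E_0$ and Bayes' rule give
$$
e^{-e_v}=E\Bigg[\bigg(\sum_uP(U_v=u)\Big(\frac{P(Y|U_{<v},u)}{P(Y|U_{<v})}\Big)^{\alpha}\bigg)^{1/\alpha}\Bigg]
=E\Big[\big(E[e^{-(1-\alpha)i_v}\mid Y,U_{<v}]\big)^{1/\alpha}\Big].
\tag{1}
$$
In particular $e_v\ge0$. The following standard random coding argument links the two definitions.

**Lemma 1.** For all $N$ and $V$, $R_V(\rho)\ge R_{N,V}(\rho)$. Rates below $R_{N,V}(\rho)$ are attained with $EG^\rho$ bounded.

*Proof.* Fix a splitting. Give user $v$ a codebook of $M_v=\lfloor e^{ne_v/\rho}\rfloor$ words of length $n$, with letters drawn independently from the law of $U_v$. A message is a $V$-tuple of indices, and these indices are the strings. Transmit the result of applying $f$ letter by letter, so that $k=nN$.

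The inquisitor treats the users in order. He ranks the words of user $v$ by their likelihood under the $n$-fold subchannel, which we denote by $W_v$. Averaged over the codebooks, the transmitted word $u$ and the observation $z$ are an input and output of $W_v$, and the other $M_v-1$ words are independent of them. Given $(u,z)$, the number $B$ of those that are at least as likely as $u$ is binomial, with success probability
$$p\le\sum_{u'}P(u')\big(W_v(z|u')/W_v(z|u)\big)^\alpha .$$
As $1-\alpha\rho=\alpha$, we have $Ep^\rho\le e^{-ne_v}$. A binomial variable with mean $\lambda$ satisfies $E(1+B)^\rho\le K(1+\lambda^\rho)$. Hence
$$E(1+B)^\rho\le K(1+M_v^\rho e^{-ne_v})\le2K.$$
The guesswork is at most a sum of $V$ such terms $1+B$. Some choice of codebooks therefore has $EG^\rho$ bounded independently of $n$. ∎

## VI. A limit on every $V$-user system

An inquisitor hears "yes" at most $V$ times. This limits the number of messages he can tell apart.

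**Theorem 2.** For every $V$-user system and every strategy,
$$
E(1+G)^\rho\ge\left(\frac{M\,e^{-kC_{V/(V+\rho)}}}{1+\log M}\right)^{\rho/V}.
$$
Consequently $R_{N,V}(\rho)\le R_V(\rho)\le C_{V/(V+\rho)}$.

*Proof.* Fix the channel output, and consider the messages of positive posterior probability that have $G\le n$. To each, associate the set of times at which it produces the answer "yes". This is a subset of $\{1,\dots,n\}$ with at most $V$ elements, and there are at most $(n+1)^V$ such subsets.

Two messages with the same set give the same answers up to the earlier of their stopping times. At that time only one message is possible, so they coincide. Listing the messages in increasing order of $G$ therefore defines a single-user guessing order $G_1$ with
$$G_1\le(1+G)^V .$$

Arıkan's inequality [3] states that, for any guessing order and any $s>0$,
$$
EG_1^s\ge(1+\log M)^{-s}\sum_y\Big(\sum_mP(m,y)^{\frac1{1+s}}\Big)^{1+s}.
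$$
For equally likely messages the sum equals $M^s\exp(-E_0(s,P,W^k))$, where $P$ is the law of the codeword. By Gallager's parallel channels theorem [12], $E_0(s,P,W^k)\le ksC_{1/(1+s)}$ for every $P$ on $\mathcal X^k$. Take $s=\rho/V$. ∎

If any $U$ of the $V$ strings determine the message, as in the application proposed in [1], the same proof applies with $U$ in place of $V$.

**Corollary 1.** For the erasure channel with $m^V$ input letters and erasure probability $\xi$,
$$
R_V(\rho)=R_{1,V}(\rho)=-\frac V\rho\log\big(\xi+(1-\xi)m^{-\rho}\big).
$$

*Proof.* Here $E_0(s,P,W)=-\log(\xi+(1-\xi)\sum_xP(x)^{1+s})$, which is largest for uniform $P$. The displayed expression is therefore $C_{V/(V+\rho)}$. Massey's splitting of the input into $V$ uniform $m$-ary digits has $e_v=-\log(\xi+(1-\xi)m^{-\rho})$ for every $v$, so it attains this value. ∎

**Corollary 2.** $\liminf_{V\to\infty}V(C-R_V(\rho))\ge\rho\sigma^2/2$.

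*Proof.* Consider the compact set of input distributions $P$ whose output distribution is at least $q/2$ in every coordinate. On this set the derivatives of $E_0$ in $s$ are jointly continuous in $(s,P)$. Taylor's theorem gives, uniformly in $P$,
$$E_0(s,P,W)/s=I(P)-s\,\sigma^2(P)/2+O(s^2),$$
where $I(P)$ and $\sigma^2(P)$ are the mean and variance of the information density.

Let $P_s$ maximize $E_0(s,\cdot,W)$. Since $E_0(s,P,W)\le sI(P)$ for all $P$, comparison with $P^*$ shows that $I(P_s)\to C$ as $s\to0$. All limit points of $P_s$ thus achieve capacity. So $P_s$ eventually lies in the set above, and $\liminf\sigma^2(P_s)\ge\sigma^2$. Hence $C_{1/(1+s)}\le C-s\sigma^2/2+o(s)$. Put $s=\rho/V$ and apply Theorem 2. ∎

## VII. A splitting of optimal order

The information density of $N$ channel uses fluctuates by about $\sigma\sqrt N$. A subchannel loses cut-off rate roughly in proportion to the variance of its share of that density. We should therefore spread the fluctuation over many subchannels, each with a small share. Weak, noisy bits will not serve, because a very noisy channel loses a fixed fraction of its capacity. The following construction avoids that loss.

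**Definition 3.** Given integers $m_1>m_2>\dots>m_V=1$, the *sieve* is the following splitting. The input $U_1$ is a list $\mathcal L_1$ of $m_1$ words drawn independently from $(P^*)^N$. For $v\ge2$, the input $U_v$ is a uniformly random subset of $\{1,\dots,m_{v-1}\}$ of size $m_v$. The list $\mathcal L_v$ keeps the entries of $\mathcal L_{v-1}$ in those positions. The transmitted word $X$ is the only entry of $\mathcal L_V$.

If $Y$ singles out the true entry of $\mathcal L_{v-1}$, it excludes exactly the subsets that delete that entry. If $Y$ leaves many entries plausible, it says almost nothing about $U_v$. Subchannel $v$ thus resembles an erasure channel carrying $\log(m_{v-1}/m_v)$ nats, and this amount can be very small.

To make this precise, let $T=\sum_{n=1}^Nj(X_n,Y_n)$. This is a sum of bounded i.i.d. variables, with mean $NC$ and variance $N\sigma^2$. Define
$$p(t)=P(T\ge t),\qquad \nu(t)=E\big[e^{-\alpha(T-t)};\,T\ge t\big].$$

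**Lemma 3.** For $v\ge2$, put $t=\log m_{v-1}$ and $w=\log(m_{v-1}/m_v)$. Then
$$
\frac{e_v}\rho\ge w\,p(t)-e^{\rho w}\Big(\frac\rho2\,w^2p(t)(1-p(t))+\frac{2}{\alpha\rho}\,w\,\nu(t)\Big)
\tag{2}
$$
and
$$
e^{-e_v}\le2^\rho\big(e^{-\rho w}+2E\min(1,e^{t-T})\big).
\tag{3}
$$

*Proof.* Given $U_{\le v}$, the position of $X$ in $\mathcal L_v$ is uniform. So $P(y|U_{\le v})$ is the average of $W^N(y|x)$ over the entries of $\mathcal L_v$. Let $\pi$ be the posterior law of the position of $X$ in $\mathcal L_{v-1}$ given $(Y,U_{<v})$, and let $\theta=e^{-w}$. By (1),
$$e^{-e_v}=E\,g^{1/\alpha},\qquad g=E_A\big[(\pi(A)/\theta)^\alpha\big],$$
where $A$ is an independent uniform subset of size $m_v$. Jensen's inequality gives $g\le1$.

Fix any position, and write its $\pi$-mass as $1-\epsilon$. With probability $\theta$ the set $A$ contains this position, and we then use $\pi(A)\le1$. Given that $A$ omits it, every other position lies in $A$ with probability $m_v/(m_{v-1}-1)\le2\theta$. The conditional mean of $\pi(A)/\theta$ is then at most $2\epsilon$. By Jensen's inequality again,
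$$
g\le\min\big\{1,\ \theta^{1-\alpha}+(1-\theta)(2\epsilon)^\alpha\big\}.
\tag{4}
$$

We apply (4) at the true position. The other entries $x$ of $\mathcal L_{v-1}$ have law $(P^*)^N$ and are independent of $(X,Y)$. Since $\epsilon$ is at most the sum of $W^N(Y|x)/W^N(Y|X)$ over those entries,
$$
E[\epsilon\mid X,Y]\le\min(1,e^{t-T}).
\tag{5}
$$
Inequality (3) follows from (4), (5) and $(a+b)^{1+\rho}\le2^\rho(a^{1+\rho}+b^{1+\rho})$.

For (2), note that $1-\theta\le w$ and that $x^{1/\alpha}$ has Lipschitz constant $1/\alpha$ on $[0,1]$. So (4) gives
$$g^{1/\alpha}\le e^{-\rho w}+2w\epsilon^\alpha/\alpha .$$
Use this on $\{T\ge t\}$, where $E[\epsilon^\alpha|X,Y]\le e^{-\alpha(T-t)}$ by (5), and use $g\le1$ elsewhere. With $p=p(t)$ and $\lambda(s)=\log(1-p+pe^{-s})$, we obtain
$$e^{-e_v}\le e^{\lambda(\rho w)}+2w\nu(t)/\alpha .$$
As $\lambda(s)\ge-s$, it follows that $e_v\ge-\lambda(\rho w)-2we^{\rho w}\nu(t)/\alpha$. Finally, $\lambda(0)=0$, $\lambda'(0)=-p$ and $\lambda''(s)\le p(1-p)e^s$ for $s\ge0$. Taylor's theorem gives (2). ∎

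We now choose the list sizes. Their logarithms will be closely spaced near $NC$, according to a density $\psi$, and coarsely spaced elsewhere. Let $\Phi$ be the standard normal distribution function.

**Lemma 4.** Let $\kappa,\delta>0$, and let $\psi$ be a positive probability density on $\mathbb R$ with $\log\psi$ Lipschitz. There are sieves on $N$ channel uses, with $V_N$ subchannels, such that $\limsup_N V_N/N\le\kappa+\delta$ and
$$
\limsup_{N\to\infty}\Big(NC-\sum_v\frac{e_v}\rho\Big)\le\frac{\rho\sigma^2}{2\kappa}\int\frac{\Phi(1-\Phi)}\psi\,dz+\frac2{\alpha^2\rho}.
$$

*Proof.* Let $j_{\max}=\max_{x,y}j(x,y)$, so that $T\le Nj_{\max}$. Put
$$
L=\frac{j_{\max}}\delta,\qquad z(t)=\frac{t-NC}{\sigma\sqrt N},\qquad
\omega(t)=\min\Big\{L,\ \frac{\sigma}{\kappa\sqrt N\,\psi(z(t))}\Big\}.
$$
Starting from $n_0=1$, define $t_l=\log n_l$ and $n_{l+1}=\lceil n_le^{\omega(t_l)}\rceil$. Stop at the first index $\ell$ with $t_\ell>Nj_{\max}$. The list sizes are $n_\ell>\dots>n_0$, so $V_N=\ell+1$.

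The cell $[t_l,t_{l+1})$ has width between $\omega(t_l)$ and $\omega(t_l)+e^{-t_l}$, and so at most $L+1$. For $t\in[0,t_\ell)$, let $w(t)$ be the width of the cell containing $t$, and let $t^+$ be its upper end. Since $\log\psi$ is Lipschitz, $\omega$ changes by a factor $1+O(N^{-1/2})$ across any cell. Hence, uniformly in $t$,
$$
(1-o(1))\,\omega(t)\le w(t)\le(1+o(1))\,\omega(t)+e^{L+1-t}.
\tag{6}
$$
The number of cells is therefore
$$
\ell=\int_0^{t_\ell}\frac{dt}{w(t)}\le(1+o(1))\int_0^{t_\ell}\Big(\frac1L+\frac{\kappa\sqrt N}{\sigma}\psi(z(t))\Big)dt\le(1+o(1))(\delta+\kappa)N .
$$

Summing (2) over the cells and using $e_1\ge0$ gives $\sum_ve_v/\rho\ge A_1-A_2-A_3$, where
$$
A_1=\int_0^{t_\ell}p(t^+)\,dt,\qquad
A_2=\frac\rho2\int_0^{t_\ell}e^{\rho w(t)}w(t)\,p(t^+)(1-p(t^+))\,dt,
$$
$$
A_3=\frac2{\alpha\rho}\int_0^{t_\ell}e^{\rho w(t)}\nu(t^+)\,dt .
$$
Set $w(t)=0$ for $t<0$. The variables $z(T)$ are tight, so (6) shows that $w(T-u)\to0$ in probability for each fixed $u\ge0$.

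*The term $A_1$.* On $\{T\ge0\}$, the total width of the cells whose upper end is at most $T$ is at least $T-w(T)$. Thus $A_1\ge ET-Ew(T)=NC-o(1)$, by bounded convergence.

*The term $A_3$.* We have $\nu(t^+)\le e^{\alpha w(t)}\nu(t)$. Substituting $t=T-u$,
$$
A_3\le\frac2{\alpha\rho}\,E\int_0^\infty e^{(\rho+\alpha)w(T-u)}e^{-\alpha u}\,du .
$$
By dominated convergence, the right side tends to $2/(\alpha^2\rho)$.

*The term $A_2$.* Bound the factor $w(t)$ by (6). The contribution of $e^{L+1-t}$ tends to zero by dominated convergence, because $p(t^+)\to1$ for each fixed $t$.

In the remaining integral, substitute $t=NC+\sigma\sqrt Nz$ and use $\sqrt N\omega(t)\le\sigma/(\kappa\psi(z))$. For fixed $z$ we have $w(t)\to0$, and $p(t^+)\to1-\Phi(z)$ by the central limit theorem. Hoeffding's inequality bounds $p(t^+)(1-p(t^+))$ by a Gaussian function of $z$, uniformly in $N$, while $1/\psi$ grows at most exponentially. Dominated convergence gives
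$$\limsup_N A_2\le\frac{\rho\sigma^2}{2\kappa}\int\frac{\Phi(1-\Phi)}{\psi}\,dz .$$
Combining the three estimates completes the proof. ∎

Let $\gamma=\int_{\mathbb R}\sqrt{\Phi(1-\Phi)}\,dz\approx1.61$.

**Theorem 5.** For all $N,V\ge1$,
$$
C-R_{N,V}(\rho)\le K\Big(\frac1N+\frac1V\Big).
\tag{7}
$$
Moreover,
$$
\limsup_{V\to\infty}V\Big(C-\sup_NR_{N,V}(\rho)\Big)\le\frac{\gamma^2\rho\sigma^2}2,
\qquad
\limsup_{N\to\infty}N\Big(C-\sup_VR_{N,V}(\rho)\Big)\le\frac{2(1+\rho)^2}\rho .
\tag{8}
$$

*Proof.* Apply Lemma 4 with $\kappa=\delta=1/5$ and $\psi(z)=e^{-|z|}/2$. For large $N$ the sieve has at most $N/2$ subchannels and bounded total loss. For the finitely many other $N$ the loss is at most $NC$. Hence $N(C-R_{N,V})\le K$ whenever $N\le2V$.

If $N>2V$, write $N$ as a sum of $\lfloor N/V\rfloor$ integers in $[V,2V]$. Superadditivity gives $N(C-R_{N,V})\le KN/V$. This proves (7).

For the first bound in (8), fix $\eta\in(0,1)$ and take
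$$\psi(z)=(1-\eta)\frac{\sqrt{\Phi(z)(1-\Phi(z))}}{\gamma}+\frac\eta2e^{-|z|}.$$
Its derivative is $O(e^{-|z|})$, so $\log\psi$ is Lipschitz. Also $\int\Phi(1-\Phi)/\psi\le\gamma^2/(1-\eta)$. With $N=\lfloor V/(\kappa+2\delta)\rfloor$ we have $V_N\le V$ for large $V$. The first limit superior is thus at most
$$
(\kappa+2\delta)\Big(\frac{\gamma^2\rho\sigma^2}{2\kappa(1-\eta)}+\frac2{\alpha^2\rho}\Big).
$$
Let $\delta$, then $\kappa$, then $\eta$ tend to zero. For the second bound, let $\kappa\to\infty$ in Lemma 4. ∎

By Lemma 1, the first bound in (8) also holds for $R_V(\rho)$. The second bound does not depend on the channel. For $\rho=1$, it says that a long block can be split with a total loss of at most $8+o(1)$ nats.

One may instead fix the rate and ask how many moments can be controlled. For $0<R<C$, let $\rho_V(R)=\sup\{\rho:R_V(\rho)\ge R\}$. This is the analogue for $V$ decoders of the Pareto exponent of sequential decoding.

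**Corollary 3.** Let $F(R)=\max_{0\le s\le1}\big(-\log Ee^{-sj(X_1,Y_1)}-sR\big)$, with $X_1\sim P^*$. Then $F(R)>0$, and for $V\ge2$,
$$(V-1)\frac{F(R)}R\le\rho_V(R)\le V\rho_1(R).$$

*Proof.* Lemma 1 and Theorem 2 give $R_1(s)=C_{1/(1+s)}$. So Theorem 2 reads $R_V(\rho)\le R_1(\rho/V)$, which is the upper bound.

The function maximized in $F(R)$ vanishes at $s=0$ and has slope $C-R>0$ there, so $F(R)>0$. Take the sieve with $m_v=\lfloor e^{NR/(V-1)}\rfloor^{V-v}$. Every subchannel with $v\ge2$ has $t\le NR$. Since $\min(1,x)\le x^s$ for $0\le s\le1$, we get $E\min(1,e^{t-T})\le e^{-NF(R)}$. By (3),
$$e_v\ge N\min\Big\{\frac{\rho R}{V-1},\,F(R)\Big\}-O(1).$$
If $\rho\le(V-1)F(R)/R$, the sum cut-off rate is at least $R-O(1/N)$. Apply Lemma 1 and let $N\to\infty$. ∎

## VIII. The cost of combining finitely many channels

We next show that a constant loss per block cannot be avoided, however many subchannels are used. We need the following property.

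**Assumption 1.** There is a nonempty set $B\subseteq\mathcal Y$ such that $W(y|x)>0$ for all $x\in\mathcal X$ and $y\in B$, and $W(B|x)$ does not depend on $x$.

Strictly positive channels satisfy this with $B=\mathcal Y$. Erasure channels satisfy it with $B$ consisting of the erasure symbol.

**Theorem 6.** Under Assumption 1, $C-R_{N,V}(\rho)\ge c/N$ for all $N$ and $V$.

*Proof.* Fix a splitting. We bound the loss of each subchannel from below by its effect on the prediction of the last output symbol.

Let $a=1-\alpha$ and $\tau(x)=\min(x^2,1)$. Jensen's inequality in (1) gives $e_v/\rho\le-a^{-1}\log Ee^{-ai_v}$. We use three elementary bounds: $e^{-x}\ge1-x+\tau(x)/3$ and $\tau(ax)\ge a^2\tau(x)$ on $\mathbb R$, and $\log(1+x)\ge x/2$ on $[0,1]$. They give
$$
I_v-\frac{e_v}\rho\ge\frac1a\log Ee^{-a(i_v-I_v)}\ge\frac a6\,E\tau(i_v-I_v).
$$

Draw a second output $Y_N'$ from $W(\cdot|X_N)$, independently of everything else given $X_N$. Let $i_v'$ be $i_v$ with $Y_N$ replaced by $Y_N'$. It has the same law as $i_v$. Since $\tau(x-x')\le2\tau(x)+2\tau(x')$,
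$$
I_v-\frac{e_v}\rho\ge\frac a{24}\,E\tau(i_v-i_v').
\tag{9}
$$

Let $\mathcal F_v$ be generated by $(Y_{<N},U_{\le v})$, and let $Q_v$ be the conditional law of $Y_N$ given $\mathcal F_v$. Then $Q_0,\dots,Q_V$ is a martingale in $\mathbb R^{\mathcal Y}$, with $Q_V=W(\cdot|X_N)$. Write $r=Q_v/Q_{v-1}$, which is almost surely finite on the support of $Q_v$. The terms involving only $Y_{<N}$ cancel, so
$$i_v-i_v'=\log r(Y_N)-\log r(Y_N').$$

By Assumption 1, $Q_v(B)=Q_{v-1}(B)$. Hence there is an $\mathcal F_v$-measurable $y_0\in B$ with $r(y_0)\le1$. With $\mu=\min_{x\in\mathcal X,\,y\in B}W(y|x)$,
$$P(Y_N=y,\ Y_N'=y_0\mid\mathcal F_v)\ge\mu\,Q_v(y).$$
On this event, if $r(y)>1$, then $i_v-i_v'\ge\log r(y)\ge1-1/r(y)$. By the Cauchy–Schwarz inequality,
$$
E[\tau(i_v-i_v')\mid\mathcal F_v]\ge\mu\!\!\sum_{y:\,r(y)>1}\!\!Q_v(y)\Big(1-\frac1{r(y)}\Big)^2
\ge\mu\Big(\sum_y\big(Q_v(y)-Q_{v-1}(y)\big)_+\Big)^2
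\ge\frac\mu2\|Q_v-Q_{v-1}\|_2^2 .
$$
Put $\Delta=E\|Q_V-Q_0\|_2^2$. Martingale increments are orthogonal, so summing (9) yields
$$
I(X;Y)-\sum_v\frac{e_v}\rho\ge\frac{a\mu}{48}\,\Delta .
\tag{10}
$$

If $\Delta$ is small, the last channel use is instead nearly wasted. Indeed, $|x\log x-x'\log x'|\le|x-x'|^{1/2}$ on $[0,1]$, so the chain rule gives
$$
I(X;Y)\le(N-1)C+E\big[H(Q_0)-H(Q_V)\big]\le(N-1)C+|\mathcal Y|\Delta^{1/4}.
$$
Combining this with $I(X;Y)\le NC$ and (10),
$$
NC-\sum_v\frac{e_v}\rho\ge\big(C-|\mathcal Y|\Delta^{1/4}\big)_++\frac{a\mu}{48}\,\Delta .
$$
The right side has a positive minimum over $\Delta\ge0$. ∎

**Corollary 4.** Under Assumption 1, for all $N,V\ge1$,
$$
c\Big(\frac1N+\frac1V\Big)\le C-R_{N,V}(\rho)\le K\Big(\frac1N+\frac1V\Big).
$$

*Proof.* Lemma 1 and Corollary 2 give $C-R_{N,V}\ge c/V$ for all $N$ and all large $V$. Monotonicity in $V$ extends this to every $V$. Combine it with Theorems 5 and 6. ∎

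## IX. One-to-one binary splittings

The examples in [9], and all binary polar kernels, take $V=N$, uniform bits $U_v$, and a bijection $f$ of $\{0,1\}^N$. For this class the answer to Arıkan's question is different.

**Theorem 7.** Suppose that $\mathcal X=\{0,1\}$ and that the uniform input achieves capacity. The best sum cut-off rate over bijections $f$, with uniform bits as inputs, is $C-\Theta(N^{-1/2})$. Linear maps attain this order.

*Proof.* Here $X$ is uniform, so $\sum_vI_v=NC$ and $\sum_vi_v=T$. Put $b=\log2$. For a given subchannel, let $h$ and $h_\alpha$ be the Shannon and order-$\alpha$ Rényi entropies of the posterior law of $U_v$. Both are random variables with values in $[0,b]$. By (1),
$$
I_v=b-Eh,\qquad \frac{e_v}\rho=b-\frac1\rho\log Ee^{\rho h_\alpha}.
\tag{11}
$$

*The gap is at least of order $N^{-1/2}$.* Since $h_\alpha$ is bounded, (11) gives
$$I_v-e_v/\rho\ge E(h_\alpha-h)+c\operatorname{Var}h_\alpha .$$
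For a posterior $(x,1-x)$ we have $h_\alpha-h\ge c\,h(b-h)$. To see this, note that both sides are continuous and positive for $0<x<1/2$. Both vanish to exactly second order at $x=1/2$, and $h_\alpha/h\to\infty$ as $x\to0$. We also have $\operatorname{Var}h\le2\operatorname{Var}h_\alpha+2bE(h_\alpha-h)$. Therefore
$$
I_v(b-I_v)=E[h(b-h)]+\operatorname{Var}h\le K(I_v-e_v/\rho).
$$

Let $D=NC-\sum_ve_v/\rho$. Call $v$ good if $I_v\ge b/2$, and bad otherwise. The last display shows that, for one constant $K$,
$$\sum_{\text{good}}(b-I_v)\le KD,\qquad\sum_{\text{bad}}I_v\le KD .$$
In particular $\sum_{\text{good}}b\ge NC-KD$.

Since $i_v\le b$, Markov's inequality gives $\sum_{\text{good}}(b-i_v)\le8KD$ with probability at least $7/8$. Since $E[e^{-i_v}|Y,U_{<v}]\le1$, we have $E\exp(-\sum_{\text{bad}}i_v)\le1$. So $\sum_{\text{bad}}i_v\ge-\log8$ with probability at least $7/8$. Hence
$$P\big(T\ge NC-9KD-\log8\big)\ge3/4 .$$
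By the central limit theorem, $D\ge c\sqrt N$ for large $N$.

*Linear maps attain this order.* Take $f(u)=u\Gamma$, with $\Gamma$ a uniformly random invertible binary matrix. Then $(X,Y)$ is independent of $\Gamma$. Put $n=N-v+1$, and let $\epsilon_v$ be the posterior probability of the wrong value of $U_v$ given $(Y,U_{<v},\Gamma)$.

There are $2^n-1$ other input vectors that agree with $U_{<v}$. Given $(X,Y)$, the image of each is uniform on the words other than $X$. As in (5), it follows that $E[\epsilon_v|X,Y]\le\min(1,e^{nb-T})$. Moreover,
$$e^{\rho h_\alpha}\le(1+\epsilon_v^\alpha)^{1/\alpha}\le1+2^{1/\alpha}\epsilon_v^\alpha .$$
By (11), the average of $e_v/\rho$ over $\Gamma$ is at least $b-KE\min(1,e^{\alpha(nb-T)})$. Sum this over $1\le n\le NC/b$, and use $e_v\ge0$ for the other subchannels. The average of $\sum_ve_v/\rho$ is then at least
$$NC-K\big(1+E|T-NC|\big)=NC-O(\sqrt N),$$
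and some $\Gamma$ does at least as well as the average. ∎

## X. Discussion

The cut-off rate is often regarded as a fragile quantity, because splitting a channel changes it. Once the number of decoders is fixed, however, there is a limit that no design can pass. With $V$ decoders, controlling the $\rho$-th moment is at least as hard as controlling the $(\rho/V)$-th moment with one. The Rényi orders $n/(n+1)$, which describe independent users in [1], reappear here as ceilings for arbitrarily dependent ones.

The two resources in Arıkan's framework turn out to have the same price. Under Assumption 1, a gap $\delta$ to capacity needs about $1/\delta$ combined channels and about $1/\delta$ decoders, and the sieve achieves both at once. One-to-one splittings into uniform bits need about $1/\delta^2$ of each. There is no conflict with the $N^{-1/2}$ limit for block codes [18], because the outer codes average over many blocks of length $N$.

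As in [3] and [4], only guesses are counted. The sieve uses lists that are exponentially long in $N$. Like Pinsker's scheme, it shows what is possible and is not a practical design. It is open whether an efficiently computable splitting can achieve the order $1/N+1/V$.

Two further questions remain. For a general channel, we have located the asymptotic value of $V(C-R_V(\rho))$ only within the factor $\gamma^2$, and we do not claim that either endpoint is exact. We also do not know whether the lower bound $c/N$ holds without Assumption 1, for example on the Z-channel.
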